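# Rack modules are Beck modules: a proof by right translations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jackson proved that modules over a rack or quandle $X$ are equivalent to abelian group objects over $X$. We give a self-contained proof that rests on one two-line computation, which decides when a fibrewise affine map is a homomorphism. Applied to right translations, it gives the module axioms exactly as Jackson states them. Applied to additive maps over $X$, it gives the module morphisms. No triple product is expanded. With constant terms added, the same two lines give Jackson's classification of abelian extensions.

## 1. The theorem

A *rack* is a set with a binary operation whose right translations are all automorphisms. This is Brieskorn's formulation [Br] of the usual axioms. A *quandle* is a rack whose operation is idempotent. We fix a rack $X$, write its operation as $x^y$, and write $*$ for all other such operations.

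A *system* $A$ over $X$ consists of abelian groups $A_x$ and additive maps
$$\phi_{x,y}\colon A_x\to A_{x^y},\qquad \psi_{y,x}\colon A_y\to A_{x^y}\qquad(x,y\in X),$$
subject to no axioms. It is a *rack module* if, for all $x,y,z\in X$,

- **(M0)** $\phi_{x,z}$ is bijective;
- **(M1)** $\phi_{x^y,z}\,\phi_{x,y}=\phi_{x^z,y^z}\,\phi_{x,z}$;
- **(M2)** $\phi_{x^y,z}\,\psi_{y,x}=\psi_{y^z,x^z}\,\phi_{y,z}$;
- **(M3)** $\psi_{z,x^y}=\phi_{x^z,y^z}\,\psi_{z,x}+\psi_{y^z,x^z}\,\psi_{z,y}$.

If $X$ is a quandle, a *quandle module* is a rack module that also satisfies

- **(MQ)** $\phi_{x,x}+\psi_{x,x}=\mathrm{id}$ for all $x$.

A *morphism* $A\to A'$ is a family of additive maps $f_x\colon A_x\to A'_x$ with
$$f_{x^y}\,\phi_{x,y}=\phi'_{x,y}\,f_x,\qquad f_{x^y}\,\psi_{y,x}=\psi'_{y,x}\,f_y. \tag{1}$$
This defines Jackson's categories $\mathsf{RMod}_X$ and $\mathsf{QMod}_X$. (In [J], a system satisfying (M1) and (M2) is called a trunk map.)

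For any system $A$, let $A\rtimes X$ be the disjoint union of the groups $A_x$, with its projection to $X$ and the operation
$$a*b=\phi_{x,y}\,a+\psi_{y,x}\,b\ \in A_{x^y}\qquad(a\in A_x,\ b\in A_y). \tag{2}$$
Write $\mathsf{Ab}(\mathsf C)$ for the category of abelian group objects in $\mathsf C$. The objects of $\mathsf{Ab}(\mathsf C/X)$ are the *Beck modules* over $X$ [Be].

**Theorem 1** (Jackson [J, Theorems 2.2 and 2.6]). *For every rack $X$, the assignment $A\mapsto A\rtimes X$ is an equivalence of categories*
$$\mathsf{RMod}_X\simeq\mathsf{Ab}(\mathsf{Rack}/X).$$
*For every quandle $X$, it restricts to an equivalence*
$$\mathsf{QMod}_X\simeq\mathsf{Ab}(\mathsf{Quandle}/X).$$

There is no finiteness or transitivity assumption on $X$, and the groups $A_x$ need not be isomorphic to one another.

## 2. Earlier proofs, and what is new

Andruskiewitsch and Graña [AG, §2] introduced the module axioms in the case where all the $A_x$ are one group, and related them to abelian group objects over $X$.

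Jackson proved the general case. In one direction he expands both sides of the self-distributive law in $A\rtimes X$. In the other he derives (M1), (M2), (M3), (MQ) and the two equations (1) by six separate calculations. Szymik [S] treats the one-point rack directly and quotes Jackson for general $X$. Karmakar, Saraf and Singh [KSS, §4] extend the theorem to symmetric racks, relying on Jackson's calculations for the rack identities.

Universal algebra offers a shorter route. In any variety, Beck modules are families of abelian groups with additive operations whose total algebra lies in the variety (Rowan [R, §§1–2]). Equivalently, they are modules over an enveloping ringoid ([R], [BJP, §4.2]). To obtain Theorem 1 from this, one must still work out what the rack axioms say about $\phi$ and $\psi$. The shortest proof I can assemble from these sources has three parts:

1. Observe that the operation of an abelian group object has the form (2).
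2. Expand $(a*b)*c$ and $(a*c)*(b*c)$, compare coefficients, and check bijectivity.
3. Expand $f(a*b)$ and $f(a)*f(b)$, and compare coefficients.

**What is new here is that the expansion in part 2 can be dropped.** Self-distributivity says that right translations are homomorphisms, and right translations of $A\rtimes X$ are affine on fibres. So we do part 3 for affine maps over an endomorphism of $X$, at the cost of one constant term. The statement about objects, in both directions, is then a special case of the statement about maps. Of the two computations, only the smaller remains.

The same computation accounts for the other defining equations of the theory:

| Map required to be a homomorphism | Resulting equations |
|---|---|
| right translation of $A\rtimes X$ | module axioms (M1)–(M3) |
| additive map over $X$ | morphism equations (1) |
| right translation of an extension | cocycle equation |
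| equivariant map between extensions | coboundary relation |

The theorems are Jackson's, and part 1 is a standard observation, which we prove again below. The contribution is this reduction, which I have not seen in the literature. None of the cited results is used in the proofs.

## 3. Proof of Theorem 1

**Lemma.** *Let $A,A'$ be systems and let $g\colon X\to X$ be a rack homomorphism. Given additive maps $f_x\colon A_x\to A'_{gx}$ and elements $t_x\in A'_{gx}$, define*
$$F\colon A\rtimes X\to A'\rtimes X,\qquad F(a)=f_x\,a+t_x\quad(a\in A_x).$$
*Then $F$ preserves $*$ if and only if, for all $x,y\in X$,*

- **(H1)** $f_{x^y}\,\phi_{x,y}=\phi'_{gx,gy}\,f_x$;
- **(H2)** $f_{x^y}\,\psi_{y,x}=\psi'_{gy,gx}\,f_y$;
- **(H3)** $t_{x^y}=\phi'_{gx,gy}\,t_x+\psi'_{gy,gx}\,t_y$.

*Proof.* For $a\in A_x$ and $b\in A_y$ we have, in the group $A'_{g(x^y)}$,
$$\begin{aligned}
F(a*b)&=f_{x^y}\phi_{x,y}\,a+f_{x^y}\psi_{y,x}\,b+t_{x^y},\\
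F(a)*F(b)&=\phi'_{gx,gy}f_x\,a+\psi'_{gy,gx}f_y\,b+\bigl(\phi'_{gx,gy}t_x+\psi'_{gy,gx}t_y\bigr).
\end{aligned}\tag{3}$$
The three conditions say that these agree term by term. For necessity, put $a=b=0$, then $b=0$ alone, then $a=0$ alone. ∎

**Step 1. $A\rtimes X$ is a rack if and only if the system $A$ is a rack module.**

By (2), right translation by $c\in A_z$ is the map $F$ of the Lemma with
$$A'=A,\qquad gx=x^z,\qquad f_x=\phi_{x,z},\qquad t_x=\psi_{z,x}\,c.$$
With these values, (H1) is (M1), (H2) is (M2), and (H3) is (M3) evaluated at $c$. Since $g$ is bijective, $F$ is bijective exactly when every $f_x$ is, which is (M0). Letting $z$ and $c$ vary proves the claim.

If $X$ is a quandle, then $a*a=(\phi_{x,x}+\psi_{x,x})a$ for $a\in A_x$. So $*$ is idempotent exactly when (MQ) holds.

**Step 2. The abelian group objects over $X$ are the racks of the form $A\rtimes X$, with fibrewise addition.**

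In $\mathsf{Rack}/X$ the terminal object is $X$, and products are fibre products of sets with the componentwise operation. The same holds in $\mathsf{Quandle}/X$. An abelian group object is therefore a rack (or quandle) $E\to X$ with an abelian group structure on each fibre $E_x$, such that addition, zero and negation preserve $*$.

For addition, this means
$$(a+a')*(b+b')=a*b+a'*b'\qquad(a,a'\in E_x,\ \ b,b'\in E_y),$$
that is, each map $*\colon E_x\oplus E_y\to E_{x^y}$ is additive. For zero and negation it means $0_x*0_y=0_{x^y}$ and $(-a)*(-b)=-(a*b)$, and both follow from additivity. Finally, a map on $E_x\oplus E_y$ is additive exactly when it has the form (2), and then $\phi_{x,y}\,a=a*0_y$ and $\psi_{y,x}\,b=0_x*b$.

**Step 3. The morphisms agree.**

A morphism of abelian group objects $A\rtimes X\to A'\rtimes X$ is a family of additive maps $f_x\colon A_x\to A'_x$ whose union preserves $*$. By the Lemma with $g=\mathrm{id}$ and $t=0$, this condition is (1). Composition is fibrewise on both sides.

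Thus $A\mapsto A\rtimes X$ is a functor, for racks and for quandles. It is essentially surjective by Steps 1 and 2, and fully faithful by Step 3. This proves Theorem 1. ∎

*Remark.* The proof also explains the axioms. (M0)–(M2) say that $(\phi_{x,z})_x$ is an automorphism of the system $A$ lying over $x\mapsto x^z$. Equation (H3) is the usual equation for a derivation (see [M] for $g=\mathrm{id}$). So (M3) says that $x\mapsto\psi_{z,x}\,c$ is a derivation along the same map.

## 4. The companion theorems

For completeness we also prove the remaining theorems of [J].

### Extensions

Let $A$ be a rack module. An *extension* of $X$ by $A$ is a surjective rack homomorphism $E\to X$ with a simply transitive action of $A_x$ on each fibre $E_x$, such that
$$(a\cdot u)*(b\cdot v)=(\phi_{x,y}\,a+\psi_{y,x}\,b)\cdot(u*v) \tag{4}$$
for $a\in A_x$, $u\in E_x$, $b\in A_y$ and $v\in E_y$. Equation (4) combines Jackson's conditions (X2) and (X3). An *equivalence* of extensions is an equivariant rack isomorphism over $X$. An extension is *split* if it has a section that is a rack homomorphism.

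Consider families $\sigma=(\sigma_{x,y})$ with $\sigma_{x,y}\in A_{x^y}$, under pointwise addition. Let $Z$ be the subgroup of families satisfying
$$\sigma_{x^y,z}+\phi_{x^y,z}\,\sigma_{x,y}=\phi_{x^z,y^z}\,\sigma_{x,z}+\psi_{y^z,x^z}\,\sigma_{y,z}+\sigma_{x^z,y^z} \tag{5}$$
for all $x,y,z$. Let $B$ be the subgroup of families of the form
$$(\delta t)_{x,y}=\phi_{x,y}\,t_x+\psi_{y,x}\,t_y-t_{x^y},\qquad t\in\textstyle\prod_x A_x.$$
Let $Z_Q=\{\sigma\in Z:\sigma_{x,x}=0\text{ for all }x\}$.

**Theorem 2** ([J, Theorems 3.4 and 3.6]). *We have $B\subseteq Z$, and the abelian group $\operatorname{Ext}(X,A)=Z/B$ is in bijection with the equivalence classes of extensions of $X$ by $A$. Zero corresponds to the split extensions.*

*If $X$ is a quandle and $A$ is a quandle module, then $B\subseteq Z_Q$, and $\operatorname{Ext}_Q(X,A)=Z_Q/B$ corresponds to the extensions that are quandles.*

*Proof.* For any family $\sigma$, let $E_\sigma$ be the disjoint union of the $A_x$ with the operation
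$$a*b=\phi_{x,y}\,a+\psi_{y,x}\,b+\sigma_{x,y}.$$
Each $A_x$ acts on itself by addition, and (4) holds.

For a map $F\colon E_\sigma\to E_\tau$ of the form in the Lemma, the two lines of (3) acquire the constants $f_{x^y}\sigma_{x,y}$ and $\tau_{gx,gy}$ respectively. So the Lemma holds for such maps, with (H3) replaced by
$$t_{x^y}+f_{x^y}\,\sigma_{x,y}=\phi_{gx,gy}\,t_x+\psi_{gy,gx}\,t_y+\tau_{gx,gy}. \tag{6}$$

*Right translations.* Right translation of $E_\sigma$ by $c\in A_z$ has
$$\tau=\sigma,\qquad gx=x^z,\qquad f_x=\phi_{x,z},\qquad t_x=\psi_{z,x}\,c+\sigma_{x,z}.$$
By (M0)–(M2), it is bijective and satisfies (H1) and (H2). Equation (6) becomes the sum of (5) and (M3) evaluated at $c$. Hence $E_\sigma$ is a rack, and so an extension, exactly when $\sigma\in Z$.

*Equivalences.* The equivariant maps $E_\sigma\to E_\tau$ over $X$ are the bijections $a\mapsto a+t_x$. Here $g$ and the $f_x$ are identities, so (H1) and (H2) hold, and (6) reads $\sigma-\tau=\delta t$. Hence $E_\sigma$ and $E_\tau$ are equivariantly isomorphic over $X$ exactly when $\sigma-\tau\in B$. In particular $E_{\delta t}\cong E_0$ is a rack, so $B\subseteq Z$.

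*Every extension occurs.* Given an extension $E$, choose $s_x\in E_x$ for each $x$, and define $\sigma$ by $s_x*s_y=\sigma_{x,y}\cdot s_{x^y}$. The map $a\mapsto a\cdot s_x$ is an equivariant bijection $E_\sigma\to E$ over $X$, and it preserves $*$ by (4). If $s$ is a homomorphism, then $\sigma=0$. Conversely, the zero section splits $E_0$.

*Quandles.* Under (MQ), we have $a*a=a+\sigma_{x,x}$ in $E_\sigma$. So $E_\sigma$ is a quandle exactly when $\sigma\in Z_Q$. Since $E_{\delta t}\cong E_0$ is a quandle, $B\subseteq Z_Q$. ∎

### The module categories are abelian

**Theorem 3** ([J, Theorems 2.3 and 2.7]). *The category $\mathsf{RMod}_X$ is abelian, and so is $\mathsf{QMod}_X$ when $X$ is a quandle.*

*Proof.* This is the usual fibrewise argument. Sums of morphisms, the zero module and finite direct sums are formed fibrewise.

For a morphism $f\colon A\to A'$, equations (1) show that the families $\ker f_x$ and $\operatorname{coker}f_x$ inherit structure maps. These satisfy (M1)–(M3), and (MQ) in the quandle case. They also satisfy (M0), because $(\phi_{x,y},\phi'_{x,y})$ is an isomorphism from the arrow $f_x$ to the arrow $f_{x^y}$. The two resulting modules are the kernel and cokernel of $f$, since the unique fibrewise factorisations again satisfy (1).

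The canonical morphism from the coimage of $f$ to its image is bijective on each fibre, and is therefore an isomorphism. ∎
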